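# Low-degree cohomology of moduli spaces of stable curves from hard Lefschetz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbarello and Cornalba proved that $H^1$, $H^3$ and $H^5$ of $\overline{\mathcal M}_{g,n}$ vanish, and presented $H^2$ by generators and relations. We give a short proof of these results for all $g$ and $n$. It does not use Harer's theorem on the cohomological dimension of mapping class groups, nor the low-genus computations of Keel, Getzler and Looijenga.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients, and assume $2g-2+n>0$. Put $d=3g-3+n$ and $[n]=\{1,\dots,n\}$.

Let $\pi$ be the universal curve, with sections $\sigma_i$. The usual classes are
$$\psi_i=\sigma_i^*c_1(\omega_\pi),\qquad \kappa_1=\pi_*\Big(c_1\big(\omega_\pi(\textstyle\sum\sigma_i)\big)^2\Big),$$
and the boundary classes $\delta_{irr}$ and $\delta_{a,A}$ of the stack $\overline{\mathcal M}_{g,n}$. The class $\delta_{a,A}$ is defined when $0\le a\le g$, $2a+|A|\ge2$ and $2(g-a)+|A^c|\ge2$. Sums run only over defined classes. Write $\psi=\sum\psi_i$, and let $\delta_a$ be the sum of the $\delta_{a,A}$, each divisor counted once.

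**Theorem 1** (Arbarello–Cornalba [AC98]). *$H^k(\overline{\mathcal M}_{g,n})=0$ for $k=1,3,5$.*

**Theorem 2** ([AC98]). *$H^2(\overline{\mathcal M}_{g,n})$ is spanned by $\kappa_1$, the $\psi_i$, $\delta_{irr}$ and the $\delta_{a,A}$. All relations are generated by $\delta_{a,A}=\delta_{g-a,A^c}$ and the following.*

- *For $g\ge3$: nothing further.*
- *For $g=2$: $5\kappa_1=5\psi+\delta_{irr}-5\delta_0+7\delta_1$.*
- *For $g=1$: $\kappa_1=\psi-\delta_0$, and $12\psi_i=\delta_{irr}+12\sum_{A\ni i}\delta_{0,A}$ for each $i$.*
- *For $g=0$: $\delta_{irr}=0$ and, for all distinct $x,y,z\in[n]$,*
$$\kappa_1=\sum_{A\not\ni x,y}(|A|-1)\,\delta_{0,A},\qquad \psi_z=\sum_{A\ni z,\ A\not\ni x,y}\delta_{0,A}.$$

Let $\xi:\widetilde\partial\to\overline{\mathcal M}_{g,n}$ be the disjoint union of the gluing maps onto the boundary divisors. Each component of $\widetilde\partial$ is $\overline{\mathcal M}_{g-1,n+2}$ or a product of two smaller moduli spaces. Set
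$$K^k_{g,n}=\ker\big(\xi^*:H^k(\overline{\mathcal M}_{g,n})\to H^k(\widetilde\partial)\big).$$

### Previous proofs

The proof in [AC98] has three parts.

1. It deduces that $K^k_{g,n}=0$ for small $k$ from Harer's bound on the cohomological dimension of $\mathcal M_{g,n}$ [Ha86]. That bound rests on a cell decomposition of Teichmüller space.
2. It treats the initial cases by Euler characteristic calculations and by results of Keel, Getzler and Looijenga in genus at most 3.
3. It determines $H^2$ by a long comparison of pullbacks to different boundary divisors, with separate arguments in genus 1, 2 and at least 3.

The later account [AC09] simplifies genus zero. It asks for an algebro-geometric proof of Harer's computation of $H^2(\mathcal M_{g,n})$ [Ha83], and isolates [Ha86] as the one remaining obstacle.

The initial cases can now be obtained, in a larger range, from point counts [BFP] or Chow rings [CL]. Bergström, Faber and Payne [BFP] extended Theorem 1 to $k=7,9$. Their induction still relies on [Ha86], as does the presentation in the recent survey [Pa].

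### What is new

The statements above are not new. The main new point is a short direct proof of the following substitute for part 1. Its range is slightly smaller than that of [AC98], but it suffices.

**Proposition 3.** *$K^k_{g,n}=0$ for $k\le 2g-4+n$.*

We show that $\kappa_1^{g+1}$ annihilates $K^*_{g,n}$, because a Jacobian has no cohomology above degree $2g$. Since $\kappa_1$ is ample, hard Lefschetz finishes the proof.

The second simplification is to replace part 3 by an argument in homology. One relation on $\overline{\mathcal M}_{0,5}$ reduces the one-dimensional boundary strata to a short list. Their intersection numbers then give generators and relations together.

For part 2 we use a single interpolation lemma, proved here by the method of Canning and Larson [CL].

### Standard facts used

Besides the basic theory of moduli of curves and of Jacobians, the Leray spectral sequence, and Artin vanishing on affine varieties, we use the following.

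**(L)** The class $\kappa_1$ is ample on $\overline{\mathcal M}_{g,n}$ [Co]. Poincaré duality and hard Lefschetz hold for projective orbifolds [St]. Thus multiplication by $\kappa_1^{d-k}$ is injective on $H^k(\overline{\mathcal M}_{g,n})$ for $k\le d$.

**(W)** For smooth $X$, let $PH^k(X)=W_kH^k(X)$ be the lowest weight part of its cohomology. The functor $W_k$ is exact. For $U\subset X$ open, the restriction $PH^k(X)\to PH^k(U)$ is onto. The sequence
$$H^{k-2}(\widetilde\partial)\xrightarrow{\ \xi_*\ }H^k(\overline{\mathcal M}_{g,n})\longrightarrow PH^k(\mathcal M_{g,n})\longrightarrow0\tag{1}$$
is exact.

The assertions in (W) are instances of general results of Deligne [De, 3.2.17 and 8.2.8]. They apply to orbifolds, whose coarse spaces are rational homology manifolds. The assertion on open subsets also applies to quotient stacks by linear groups, through the usual finite-dimensional approximations of the Borel construction.

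Sequence (1) and the projection formula $\xi_*\gamma\cdot\alpha=\xi_*(\gamma\cdot\xi^*\alpha)$ give:
$$\text{if }\beta\in H^*(\overline{\mathcal M}_{g,n})\text{ vanishes on }\mathcal M_{g,n},\text{ then }\beta\cdot K^*_{g,n}=0.\tag{2}$$

## 2. Restriction to the boundary

The first lemma is the well-known relation $\theta^{g+1}=0$. Its use on moduli of curves goes back to Morita [Mo]; see also [RW].

**Lemma 4.** *Let $\pi:C\to B$ be a smooth projective family of genus $g$ curves over a smooth variety, with a section. If $L$ is a line bundle of degree zero on the fibres, then $\big(\pi_*(c_1(L)^2)\big)^{g+1}=0$.*

*Proof.* Let $f:J\to B$ be the relative Jacobian. Let $\mathcal P$ be the Poincaré bundle on $C\times_BJ$, trivialized along the section. Let $\theta\in H^2(J)$ be the pushforward of $c_1(\mathcal P)^2$.

Multiplication by 2 on $J$ pulls $\mathcal P$ back to $\mathcal P^{\otimes2}$, so $[2]^*\theta^{g+1}=4^{g+1}\theta^{g+1}$. On the other hand, $[2]^*$ acts on $R^qf_*\mathbb Q$ by $2^q$. By the Leray spectral sequence, its eigenvalues on $H^*(J)$ lie among $1,2,\dots,2^{2g}$. Hence $\theta^{g+1}=0$.

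The section $B\to J$ defined by $L$ pulls $\mathcal P$ back to $L$, twisted by a line bundle from $B$. Since $L$ has fibre degree zero, the twist does not change $\pi_*(c_1(L)^2)$. So this class is a pullback of $\theta$. ∎

The next lemma is a weak form of the Looijenga–Ionel vanishing theorem, which is derived from theta relations in [CGJZ]. The weak form has a much shorter proof.

**Lemma 5.** *Let $N=n+2g+3$, and let $p:\mathcal M_{g,N}\to\mathcal M_{g,n}$ forget the last $2g+3$ points. Then $p^*\kappa_1^{g+1}=0$.*

*Proof.* A nontrivial automorphism of a smooth curve has at most $2g+2$ fixed points, so $\mathcal M_{g,N}$ is a smooth variety. On its universal curve, the class $\omega=c_1\big(\omega_\pi(\sum_{i\le N}\sigma_i)\big)$ has fibre degree $r=2g-2+N>0$. The sections are disjoint, and
$$\omega\cdot\sigma_i=0,\qquad \pi_*(\sigma_i^2)=-\psi_i,\qquad \pi_*(\omega^2)=\kappa_1 .$$
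Put $\Psi=\sum_{i>n}\psi_i$. Then
$$p^*\kappa_1=\pi_*\Big(\big(\omega-\sum_{i>n}\sigma_i\big)^2\Big)=\kappa_1-\Psi .$$

Choose signs $\varepsilon_i=\pm1$ for $n<i\le N$, with sum $s$. The divisor class $s\omega-r\sum\varepsilon_i\sigma_i$ has fibre degree zero, so Lemma 4 gives
$$(s^2\kappa_1-r^2\Psi)^{g+1}=0 .$$
We can arrange $s=1,3,\dots,2g+3$. Thus $(t\kappa_1-\Psi)^{g+1}$, a vector-valued polynomial in $t$ of degree at most $g+1$, vanishes at $g+2$ distinct rational numbers. It therefore vanishes identically. Put $t=1$. ∎

*Proof of Proposition 3.* Let $\pi:\overline{\mathcal M}_{g,n+1}\to\overline{\mathcal M}_{g,n}$ forget the last point. For every class $\alpha$,
$$\pi_*(\psi_{n+1}\cdot\pi^*\alpha)=(2g-2+n)\,\alpha.\tag{3}$$

If $\alpha\in K^*_{g,n}$, then $\psi_{n+1}\cdot\pi^*\alpha\in K^*_{g,n+1}$. Indeed, $\psi_{n+1}$ vanishes on the divisors $\delta_{0,\{i,n+1\}}$, where the last point lies on a three-pointed rational component. Every other gluing map, followed by $\pi$, factors through a gluing map of $\overline{\mathcal M}_{g,n}$, and so kills $\pi^*\alpha$.

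Now let $\alpha\in K^k_{g,n}$ and apply this construction $2g+3$ times. After rescaling, we get $\alpha'\in K^*_{g,N}$ with $p_*\alpha'=\alpha$, where $p:\overline{\mathcal M}_{g,N}\to\overline{\mathcal M}_{g,n}$ is the forgetful map. By Lemma 5 and (2),
$$\kappa_1^{g+1}\cdot\alpha=p_*\big(p^*\kappa_1^{g+1}\cdot\alpha'\big)=0 .$$
The hypothesis $k\le2g-4+n$ says exactly that $g+1\le d-k$. So $\alpha=0$ by (L). ∎

## 3. Odd cohomology

Since $\mathcal M_{0,n}$ is open in an affine space, (W) gives
$$PH^k(\mathcal M_{0,n})=0\quad\text{for }k>0.\tag{4}$$

**Lemma 6.** *If $1\le g\le3$ and $1\le n\le2g+5$, then $PH^k(\mathcal M_{g,n})=0$ for all odd $k$.*

*Proof.* Grade $R=\mathbb C[x_0,x_1,x_2]$ with weights $(1,1,w)$. Consider the forms $f\in R_e$ whose affine cone is smooth away from the origin, in two cases:

- $(w,e)=(g+1,2g+2)$. Completing the square shows that the curves $C_f$ are the smooth genus $g$ double covers of $\mathbb P^1$.
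- $(w,e)=(1,4)$ and $g=3$. The curves $C_f$ are the smooth plane quartics.

In both cases $\dim R_e=3g+6$, and $\mathcal O_{C_f}(e)$ has degree $4g+4$. By Riemann–Roch, the injection $R_e/\mathbb Cf\to H^0(\mathcal O_{C_f}(e))$ is an isomorphism. Since $4g+4-n\ge2g-1$, any $n$ distinct points of $C_f$ impose independent conditions on $R_e$.

Let $X$ be the variety of tuples $(f,v_1,\dots,v_n)$, where $f$ is as above and the $v_i\in\mathbb C^3\setminus\{0\}$ represent distinct points of $C_f$. Let $Y\subset(\mathbb C^3)^n$ be the open set on which evaluation $R_e\to\mathbb C^n$ is onto. The kernels of evaluation form a vector bundle over $Y$. By the previous paragraph, $X$ is an open subset of this bundle.

The construction is equivariant for the connected linear group
$$\Gamma=\operatorname{Aut}_{\rm graded}(R)\times\mathbb G_m^n,$$
where the $i$-th factor $\mathbb G_m$ rescales $v_i$ with weights $(1,1,w)$. Applying (W) to the two open inclusions gives surjections
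$$H^k(B\Gamma)=PH^k\big([\mathbb C^{3n}/\Gamma]\big)\twoheadrightarrow PH^k([Y/\Gamma])\twoheadrightarrow PH^k([X/\Gamma]).$$
The classifying space of a connected linear group has no odd cohomology. Hence $PH^k([X/\Gamma])=0$ for odd $k$.

The ring $R/(f)$ is the section ring of $\mathcal O_{C_f}(1)$. So $[X/\Gamma]$ is a $\mu_e$-gerbe over the moduli stack of the pointed curves in question, equipped with the isomorphism class of $\mathcal O(1)$. The gerbe does not affect rational cohomology. The moduli stacks are as follows.

- For $g=1$ we get the relative $\operatorname{Pic}^2$ over $\mathcal M_{1,n}$. It has the section $\mathcal O(2\sigma_1)$, so $PH^k(\mathcal M_{1,n})$ injects into its $PH^k$.
- For $g=2$ we get $\mathcal M_{2,n}$.
- For $g=3$ we get the smooth hyperelliptic divisor $\mathcal H\subset\mathcal M_{3,n}$ and its complement. The Gysin sequence gives an exact sequence
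$$PH^{k-2}(\mathcal H)\to PH^k(\mathcal M_{3,n})\to PH^k(\mathcal M_{3,n}\setminus\mathcal H).$$

The lemma follows in each case. ∎

*Proof of Theorem 1.* By (3), $\pi^*$ is injective, so we may assume $n\ge1$. We use induction on $d$.

The moduli spaces occurring in $\widetilde\partial$ have smaller dimension and at least one marking. By induction and the Künneth formula, $H^j(\widetilde\partial)=0$ for odd $j\le5$. For $k=1,3,5$, this and (1) give
$$K^k_{g,n}=H^k(\overline{\mathcal M}_{g,n})\cong PH^k(\mathcal M_{g,n}).$$
If $2g+n\ge9$, the left side vanishes by Proposition 3. If $2g+n\le8$, then either $g=0$, or $1\le g\le3$ and $n\le6$. The right side then vanishes by (4) or Lemma 6. ∎

## 4. The second cohomology

**Lemma 7.** *$K^2_{g,n}=0$ whenever $d\ge2$.*

*Proof.* Proposition 3 leaves $(g,n)=(0,5),(1,2),(1,3),(2,0),(2,1)$. By (2) and Poincaré duality, it suffices to show that $PH^{2d-2}(\mathcal M_{g,n})=0$. For $(0,5)$ this is (4).

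The coarse spaces of $\mathcal M_{1,1}$ and $\mathcal M_2$ are the affine varieties $\mathbb A^1$ and $\mathcal M_{0,6}/S_6$. So rational local systems on these stacks have no cohomology above degrees 1 and 3 respectively.

The fibres of $\mathcal M_{1,n}\to\mathcal M_{1,1}$ are iterated fibrations in punctured curves, and have no cohomology above degree $n-1$. The Leray spectral sequence now gives
$$H^4(\mathcal M_{1,3})=H^4(\mathcal M_2)=H^6(\mathcal M_{2,1})=0 .$$
It also gives $H^2(\mathcal M_{1,2})=H^1(\mathcal M_{1,1},\mathbb V)$, where $\mathbb V$ is $H^1$ of the once-punctured elliptic curve. This group vanishes because the elliptic involution acts on $\mathbb V$ by $-1$. ∎

### 4.1. F-curves

We recall the one-dimensional boundary strata and their intersection numbers, which were studied by Faber and by Gibney, Keel and Morrison [GKM].

A *diagram with $r$ legs* is a partition of $\{1,\dots,r\}$ into blocks $B$, each with a label $(h_B,A_B)$, such that:

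- the sets $A_B$, possibly empty, are disjoint with union $[n]$;
- the $h_B$ are nonnegative integers, and $g=\sum_B(h_B+|B|-1)$;
- no singleton block is labelled $(0,\emptyset)$.

A diagram defines a map $\overline{\mathcal M}_{0,r}\to\overline{\mathcal M}_{g,n}$. To the points of each block $B$, attach a fixed connected stable curve of genus $h_B$ carrying the markings $A_B$. There are two degenerate cases. A singleton labelled $(0,\{i\})$ simply becomes the marking $i$. The two points of a pair labelled $(0,\emptyset)$ are glued to each other. Since moduli spaces are connected, the induced map on homology depends only on the diagram.

An *F-curve* is the class in $H_2(\overline{\mathcal M}_{g,n})$ defined by a diagram with four legs. For $g\ge1$ we include one more F-curve, $E$. It is 24 times the image of $[\overline{\mathcal M}_{1,1}]$ under attaching a fixed curve, or under the identity if $(g,n)=(1,1)$.

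**Lemma 8.** *F-curves span $H_2(\overline{\mathcal M}_{g,n})$.*

*Proof.* This is clear for $d\le1$. For $d\ge2$, Lemma 7 says that $H_2(\widetilde\partial)\to H_2(\overline{\mathcal M}_{g,n})$ is onto. Since $H_1$ vanishes by Theorem 1, $H_2$ of a product of moduli spaces is the sum of the $H_2$ of its factors. Gluing takes F-curves of a factor to F-curves, so induction on $d$ applies. ∎

A *splitting* is an unordered pair $s=\{(a,A),(g-a,A^c)\}$, with $0\le a\le g$, neither member of which is $(0,\emptyset)$. Put
$$D_s=D_{a,A}=\begin{cases}-\psi_i&\text{if one member is }(0,\{i\}),\\ \delta_{a,A}&\text{otherwise.}\end{cases}$$
Up to sign and the symmetry $\delta_{a,A}=\delta_{g-a,A^c}$, the generators in Theorem 2 are exactly $\kappa_1$, $\delta_{irr}$ and the $D_s$.

Their degrees on F-curves follow from the standard gluing rules [ACG, Chapters XIII and XVII]. The class $\kappa_1$ restricts to $\kappa_1$ of the moving component. A node present in every fibre contributes minus the $\psi$-classes of its two branches to its boundary class. On $\overline{\mathcal M}_{0,4}$, the classes $\kappa_1$ and $\psi_i$ have degree 1. On $\overline{\mathcal M}_{1,1}$, the classes $\kappa_1,\psi_1,\delta_{irr}$ have degrees $\frac1{24},\frac1{24},\frac12$.

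Consequently **$\kappa_1$ has degree 1 on every F-curve**. For a four-leg diagram, each of the three degenerate fibres contributes $+1$ to the class of its new node. Each leg contributes $-1$ to the class of the node at that leg, or to $D_{0,\{i\}}$ if the leg is the marking $i$.

The table lists the curves we need. The coefficients of $[irr]$ and $[a,A]$ are the degrees of $\delta_{irr}$ and $D_{a,A}$. Omitted labels are determined by the others.

| Curve | Blocks | Degrees |
|---|---|---|
| $E$, for $g\ge1$ | | $12[irr]-[1,\emptyset]$ |
| $Q$, for $g\ge3$ | one block | $-[irr]$ |
| $T_{a,A}$, for $a\le g-2$ | a singleton labelled $(a,A)$, and a triple | $-[a,A]$ |
| $S_{a,A}$, for $0<a<g$ | two pairs, labelled $(a-1,A)$ and $(g-a-1,A^c)$ | $[a,A]-2[irr]$ |
| $U(A,B)$, for $g=1$ | singletons labelled $(0,A)$ and $(0,B)$, and a pair | $[0,A\cup B]-[0,A]-[0,B]$ |
| $F(A_1,\dots,A_4)$, for $g=0$ | singletons labelled $(0,A_i)$ | $\sum_{j=2}^4[0,A_1\cup A_j]-\sum_{i=1}^4[0,A_i]$ |

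### 4.2. One relation

Fix a diagram with five legs. Let $F_{ij}$ be the image of the boundary curve $\delta_{0,\{i,j\}}$ of $\overline{\mathcal M}_{0,5}$. This is the F-curve whose diagram has the legs $i,j$ replaced by a single leg. If $i,j$ lie in different blocks, those blocks merge and their labels add. If they lie in the same block, its genus label increases by one.

Pulling back two boundary points of $\overline{\mathcal M}_{0,4}=\mathbb P^1$ to $\overline{\mathcal M}_{0,5}$ gives
$$F_{12}+F_{34}=F_{13}+F_{24}.\tag{5}$$

Suppose a four-leg diagram has a block with $h_B>0$. Split one of its legs into two legs $1,2$ in the same block, and lower $h_B$ by one. This exhibits the original F-curve as $F_{12}$.

If the diagram has $b\ge3$ blocks, choose legs $3,4$ in two further distinct blocks. Then $F_{13}$, $F_{24}$ and $F_{34}$ each have $b-1$ blocks. Since $\sum h_B=g+b-4$, this reduction applies whenever $b\ge3$ and $b>4-g$. Therefore:

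- for $g\ge2$, $H_2$ is spanned by $E$ and the diagrams with at most two blocks;
- for $g=1$, $H_2$ is spanned by $E$ and the $U(A,B)$.

### 4.3. Proof of Theorem 2

In positive genus, we exhibit a spanning set of $H_2$ and equally many independent classes in $H^2$. These classes are then a basis.

**Genus at least 3.** For $1\le a\le g-2$, split a leg in the second pair of $S_{a,A}$, and let $3,4$ be the legs of the first pair. Relation (5) reads
$$S_{a,A}+T_{a,A}=2Q .$$
Every splitting has a member of genus at most $g-2$. If both members do, this relation and $S_{a,A}=S_{g-a,A^c}$ give $T_{a,A}=T_{g-a,A^c}$. So $H_2$ is spanned by $E$, $Q$ and one curve $T_s$ for each splitting $s$.

Suppose $x\kappa_1+y\delta_{irr}+\sum z_sD_s=0$. Evaluating on $Q$ gives $y=x$, and evaluating on $T_s$ gives $z_s=x$. Evaluating on $E$ then gives $12x=0$. Hence $\kappa_1$, $\delta_{irr}$ and the $D_s$ form a basis.

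**Genus 2.** The spanning curves are $E$, the $T_{0,A}$ and the $S_{1,A}=S_{1,A^c}$. Besides $E$, there is one for each splitting.

Suppose $y\delta_{irr}+\sum z_sD_s=0$. These curves give $z_{0,A}=0$, $z_{1,A}=2y$ and $z_{1,\emptyset}=12y$. All coefficients therefore vanish, and $\delta_{irr}$ and the $D_s$ form a basis.

The class $\delta_{irr}-5\sum_{A\ne\emptyset}D_{0,A}+7\delta_1$ has degree 5 on every spanning curve, so it equals $5\kappa_1$. This is the stated relation. It expresses the only remaining generator in the basis, so there are no others.

**Genus 1.** Apply (5) to the diagram with singletons $1,2,3$ labelled $(0,A),(0,B),(0,C)$, and the pair $\{4,5\}$. We obtain
$$U(A\cup B,C)+U(A,B)=U(A\cup C,B)+U(A,C).$$
For $|Z|\ge2$, put $U_Z=U(\{\min Z\},\,Z\setminus\{\min Z\})$.

Take $Z=A\cup B\cup C$ and $B=\{\min Z\}$ in this relation. It shows that any curve $U(\cdot,\cdot)$ whose two sets have union $Z$ equals $U_Z$, modulo such curves with smaller union. By induction, $E$ and the $U_Z$ span $H_2$.

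On $U_Z$, the class $\delta_{0,Z}$ has degree 1, and $\delta_{0,Z'}$ has degree 0 unless $Z'\subset Z$. The class $\delta_{irr}$ vanishes on every $U_Z$ but not on $E$. Hence $\delta_{irr}$ and the $\delta_{0,Z}$ form a basis.

For any function $c$, the class $\sum_{A\ne\emptyset}c(A)D_{0,A}$ has degree $c(A\cup B)-c(A)-c(B)$ on $U(A,B)$, and degree $-c([n])$ on $E$. Comparing degrees gives
$$\kappa_1=-\sum_{A\ne\emptyset}D_{0,A},\qquad \delta_{irr}=-12\sum_{A\ni i}D_{0,A}.$$
These are the stated relations. They express $\kappa_1$ and the $\psi_i$ in the basis, so there are no others.

**Genus 0.** Here $\delta_{irr}=0$, and boundary classes span $H^2$ by (1) and (4).

To check the relations, fix $x\ne y$. Consider $\sum c(A)D_{0,A}$, summed over the nonempty $A\subset[n]\setminus\{x,y\}$. After reordering the $A_i$, its degree on $F(A_1,\dots,A_4)$ is
$$c(A_1\cup A_2)-c(A_1)-c(A_2)$$
if $x\in A_3$ and $y\in A_4$, and
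$$\sum_{i<j\le3}c(A_i\cup A_j)-\sum_{i\le3}c(A_i)-c(A_1\cup A_2\cup A_3)$$
if $x,y\in A_4$.

Both expressions vanish when $c$ is additive, and both equal 1 when $c=-1$. By Lemma 8, the choice $c(A)=|A|-1$ gives the relation for $\kappa_1$. The choice $c(A)=|A\cap\{z\}|$ gives the relation for $\psi_z$.

Modulo these relations, every generator is a combination of the $D_{0,B}$ with $B\subset[n-1]$ and $|B|\ge2$. On taking complements, the relation for $\psi_n$ becomes
$$\sum_{\{x,y\}\subset B\subset[n-1]}D_{0,B}=0 .$$
This eliminates the sets with $|B|=2$.

The remaining $D_{0,B}$, with $|B|\ge3$, are independent. Indeed, partition $B$ into nonempty sets $B_1,B_2,B_3$. On $F(B_1,B_2,B_3,B^c)$, the class $D_{0,B}$ has degree $-1$. For $B'\subset[n-1]$, the class $D_{0,B'}$ has degree 0 unless $B'\subset B$. The intersection matrix is therefore triangular and invertible, so there are no further relations. ∎

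**Remark.** Theorems 1 and 2 give $\operatorname{Pic}(\overline{\mathcal M}_{g,n})\otimes\mathbb Q=H^2(\overline{\mathcal M}_{g,n})$. Hence $\kappa_1,\psi_1,\dots,\psi_n$ form a basis of $\operatorname{Pic}(\mathcal M_{g,n})\otimes\mathbb Q$ for $g\ge3$. This proves the rational form of Harer's theorem on the Picard group by algebraic geometry and Hodge theory alone, without the transcendental input isolated in [AC09].

## References

[AC98] E. Arbarello, M. Cornalba, *Calculating cohomology groups of moduli spaces of curves via algebraic geometry*, Publ. Math. IHÉS 88 (1998), 97–127.

[AC09] E. Arbarello, M. Cornalba, *Divisors in the moduli spaces of curves*, arXiv:0810.5373.

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[BFP] J. Bergström, C. Faber, S. Payne, *Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves*, Ann. of Math. 199 (2024); arXiv:2206.07759.

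[CL] S. Canning, H. Larson, *On the Chow and cohomology rings of moduli spaces of stable curves*, arXiv:2208.02357.

[CGJZ] E. Clader, S. Grushevsky, F. Janda, D. Zakharov, *Powers of the theta divisor and relations in the tautological ring*, arXiv:1605.05425.

[Co] M. Cornalba, *On the projectivity of the moduli spaces of curves*, J. reine angew. Math. 443 (1993), 11–20.

[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971), 5–57, and 44 (1974), 5–77.

[GKM] A. Gibney, S. Keel, I. Morrison, *Towards the ample cone of $\overline M_{g,n}$*, J. Amer. Math. Soc. 15 (2002), 273–294.

[Ha83] J. Harer, *The second homology group of the mapping class group of an orientable surface*, Invent. Math. 72 (1983), 221–239.

[Ha86] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986), 157–176.

[Mo] S. Morita, *Families of Jacobian manifolds and characteristic classes of surface bundles II*, Math. Proc. Cambridge Philos. Soc. 105 (1989), 79–101.

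[Pa] S. Payne, *On the Hodge and Tate conjectures for moduli spaces of curves*, arXiv:2605.20453.

[RW] O. Randal-Williams, *Relations among tautological classes revisited*, Adv. Math. 231 (2012), 1773–1785.

[St] J. Steenbrink, *Mixed Hodge structure on the vanishing cohomology*, in Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525–563.
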